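# Covering paths and perfect subsets of planar point sets: the square-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morić asked for the least number f(n) such that every set of n points in the plane can be covered by a polygonal path with f(n) segments, with self-crossings allowed. The known bounds were ⌈n/2⌉ ≤ f(n) ≤ n/2 + O(n/log n). We prove that f(n) = n/2 + Θ(√n). We also determine the order of magnitude in Welzl's problem on perfect subsets: the largest perfect subset guaranteed in n points has size Θ(√n), where only Ω(log n) was known. The x-monotone version of that problem is solved exactly.

## 1. Introduction

A polygonal path *covers* a point set if every point lies on one of its segments. The path may intersect itself, and its vertices may be arbitrary points of the plane. Covering trees are defined in the same way: their edges are straight segments and may cross, and a crossing is not a vertex.

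Let f(n) be the least integer such that every n-point set has a covering path with at most f(n) segments. Following Welzl, a set Q is *perfect* if it has a covering path with at most ⌈|Q|/2⌉ segments. Let p(n) be the largest integer such that every n-point set has a perfect subset with at least p(n) points.

### Previous results

Morić posed the problem of determining f(n) in 2010; see [3, 4]. Sets in general position (no three points collinear) give f(n) ≥ ⌈n/2⌉. Dumitrescu, Gerbner, Keszegh and Tóth [4] proved

$$f(n)\le n/2+O(n/\log n),$$

and noted that the same bounds hold for covering trees. Welzl observed that p(n) = Ω(log n); see [3, 4]. Both estimates come from the Erdős–Szekeres theorem on cups and caps [5].

Dumitrescu et al. asked whether f(n) − n/2 tends to infinity, and whether the logarithmic bound on p(n) can be improved. To my knowledge both questions have remained open. The bound n/2 + O(n/log n) is still the one quoted in [1]. The later progress in [1, 2] concerns the separate problem of *noncrossing* paths and trees.

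### New results

We answer both questions and find the correct order of magnitude in each.

**Theorem 1.**

$$\frac n2+\sqrt{\frac n8}-O(n^{1/4})\ \le\ f(n)\ \le\ \frac n2+\sqrt{\frac n2}+O(n^{1/4}).$$

*The same bounds hold for the number of edges of covering trees.*

**Theorem 2.**

$$2\sqrt{2n}-O(1)\ \le\ p(n)\ \le\ 4\sqrt{2n}+O(1).$$

*If the perfect subset is required to have even size, the corresponding bounds are $\sqrt{2n}-O(1)$ and $2\sqrt{2n}+O(1)$.*

**Theorem 3.** *Let m ≥ 1. Every set of more than $\binom{2m}{2}$ points with distinct x-coordinates contains 2m points that lie on an x-monotone path with at most m segments. This fails for some set of exactly $\binom{2m}{2}$ points.*

The existence results allow collinear points, and the extremal examples are in general position. The theorems therefore hold whether or not general position is part of the definitions. In Theorems 1 and 2 a factor of two remains between the two coefficients of √n, and I do not determine the exact coefficient.

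### Method

The extremal examples start from an idea in the lower bound for rainbow polygons of Flores-Peñaloza et al. [6, Section 5], which builds on a construction in [4]. Their point set is stretched so that nested chords meet on the left. As a result, in a noncrossing covering tree, every chain of segments that each cover two points splits into at most two x-monotone chains. The number of chains is then bounded in terms of the wasteful parts of the tree.

Their analysis uses the noncrossing hypothesis. We construct sets in which the splitting into two monotone chains holds even with crossings. These sets also have the order type of the Erdős–Szekeres configuration without 4-caps, which forces every monotone chain to be short.

The existence results rest on a new Ramsey-type lemma. Its proof uses two labels per point, in the spirit of Seidenberg's proof [7] of the monotone subsequence theorem.

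### Notation

After a rotation, we may assume that the given points have distinct x-coordinates. Write a < b if x(a) < x(b). For a < b, let s(a,b) be the slope of the line ab, and let $\ell_{ab}$ be the affine function whose graph is this line.

A *cup* is a nonempty sequence of points, listed from left to right, whose consecutive slopes strictly increase. Every nonempty subsequence of a cup is a cup.

## 2. A Ramsey-type lemma

Let V be a finite linearly ordered set, and let χ assign a sign + or − to every increasing triple of V. An *m-chain* is a sequence $v_1<\dots<v_{2m}$ such that

$$\chi(v_{2i-1},v_{2i},v_{2i+1})=\chi(v_{2i},v_{2i+1},v_{2i+2})\qquad(1\le i<m).$$

The common sign may depend on i. Every increasing pair is a 1-chain.

**Lemma 4.** *Let L ≥ 0. If V has no (L+1)-chain, then*

$$|V|\le (L+1)(2L+1)=\binom{2L+2}{2}.$$

*Proof.* For a < b, let λ(a,b) be the largest m such that some m-chain ends with a, b. Then 1 ≤ λ(a,b) ≤ L. If a < b < c < d and χ(a,b,c) = χ(b,c,d), then every chain ending with a, b can be extended by c, d. Hence, for a < b < c < d,

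$$\lambda(c,d)\le\lambda(a,b)\quad\Longrightarrow\quad\chi(a,b,c)\ne\chi(b,c,d).\tag{1}$$

Give each v ∈ V two labels,

$$g(v)=\max_{a<v}\lambda(a,v),\qquad h(v)=\min_{d>v}\lambda(v,d),$$

where g = 0 for the first element and h = L+1 for the last. For u < v,

$$h(u)\le\lambda(u,v)\le g(v).\tag{2}$$

Call v *exceptional* if g(v) < h(v). The first and last elements are exceptional. If u is exceptional and u < v, then (2) gives g(u) < g(v). The exceptional elements therefore have distinct values of g in {0, …, L}, so there are at most L+1 of them.

Every other element satisfies 1 ≤ h(v) ≤ g(v) ≤ L. Fix integers 1 ≤ H ≤ G ≤ L, and let

$$W=\{v\in V: g(v)=G,\ h(v)=H\}.$$

We claim that |W| ≤ 4.

For each v ∈ W choose $v^-<v<v^+$ in V with $\lambda(v^-,v)=G$ and $\lambda(v,v^+)=H$. For u < v in W define

$$\tau(u,v)=\chi(u^-,u,v).$$

Let u < v < w be in W. By (2), λ(v,w) ≤ G and H ≤ λ(u,v). Also H ≤ G. Thus (1) applies to each of the increasing quadruples

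$$(u^-,u,v,w),\qquad(u,v,w,w^+),\qquad(v^-,v,w,w^+).$$

It gives, respectively,

$$\chi(u^-,u,v)\ne\chi(u,v,w),\qquad \chi(u,v,w)\ne\chi(v,w,w^+),\qquad \chi(v,w,w^+)\ne\chi(v^-,v,w).$$

There are only two signs, so these three sign changes imply

$$\tau(u,v)\ne\tau(v,w)\qquad\text{for all }u<v<w\text{ in }W.\tag{3}$$

Suppose that W contains $w_1<\dots<w_5$. By (3), cyclically consecutive terms of

$$\tau(w_1,w_2),\quad\tau(w_2,w_3),\quad\tau(w_3,w_4),\quad\tau(w_4,w_5),\quad\tau(w_2,w_4)$$

are different. This is impossible with two signs on a cycle of length five, which proves the claim.

There are L(L+1)/2 choices of (G,H). Hence |V| ≤ (L+1) + 2L(L+1). ∎

## 3. Constructing covering paths

For points a < b < c, put χ(a,b,c) = + if s(a,b) ≤ s(b,c), and χ(a,b,c) = − otherwise. From now on, chains refer to this sign function.

**Lemma 5.** *Every m-chain $v_1<\dots<v_{2m}$ is covered by an x-monotone path from $v_1$ to $v_{2m}$ with m segments, whose i-th segment contains $v_{2i-1}$ and $v_{2i}$.*

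*Proof.* Let $(a,b,c,d)=(v_{2i-1},v_{2i},v_{2i+1},v_{2i+2})$, and let δ = x(c) − x(b) > 0. By the chain condition, s(b,c) lies weakly between s(a,b) and s(c,d). The function $\ell_{ab}-\ell_{cd}$ takes the values

$$\delta\,(s(c,d)-s(b,c))\ \text{ at }x(b),\qquad \delta\,(s(a,b)-s(b,c))\ \text{ at }x(c).$$

The product of these values is at most zero. So the lines ab and cd have a common point $z_i$ with $x(b)\le x(z_i)\le x(c)$. The required path is $v_1,z_1,\dots,z_{m-1},v_{2m}$. ∎

Lemma 4 with L = m−1, together with Lemma 5, proves the first assertion of Theorem 3.

We next show that chains can be joined without extra segments, at the price of one point per junction. The *type* of a chain with at least four points is the ordered pair of signs of its first triple and its last triple. There are four types.

**Lemma 6.** *Consider t ≥ 1 pairwise disjoint chains of the same type, each with at least four points, and with 2M points in total. Some path with at most M segments covers all but at most t−1 of these points.*

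*Proof.* Fix one vertical line to the left of all the points and one to the right. In each chain, slide the last point to the right vertical line, along the line through the last two points. Slide the first point to the left vertical line in the same way. No consecutive slope changes, so each sequence is still a chain. Its path from Lemma 5 still covers its original points.

Moving the last point of a chain upward along the vertical line increases the last slope, so it preserves a sign + on the last triple. Moving it downward preserves a sign −. No other consecutive triple is affected.

Given two chains of the same type, we can therefore make their last points coincide. If their last sign is +, move the lower point up. If it is −, move the higher point down. Both sequences remain chains of that type, and their paths now share an endpoint. The only original point that can become uncovered is the original last point of the modified chain.

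The same operation works on the left, where moving the first point upward preserves + and moving it downward preserves −.

Join the first and second chains on the right, the second and third on the left, and so on alternately. Each end of a chain takes part in at most one junction. The paths from Lemma 5 concatenate into a single path with M segments, and at most t−1 original points have been lost. ∎

### The upper bound in Theorem 1

Consider N ≥ 7 points and put $\rho=\sqrt{2N}>3$. Suppose a longest chain has 2L points. Lemma 4 gives L ≥ 2 and

$$2N\le 4L^2+6L+2<(2L+3/2)^2.$$

Hence

$$2L>\sqrt{2N}-3/2.\tag{4}$$

Remove this chain, and let ρ′ be the new value of ρ. Then $\rho'^2=\rho^2-4L<(\rho-1)^2+2$, so

$$\rho'<\rho-1+\frac1{\rho-1}.\tag{5}$$

We first derive a coarse bound. Starting with n points, remove longest chains until at most six points remain. By (5), each step decreases ρ by more than 1/2, so at most $2\sqrt{2n}$ chains are removed. Cover them using Lemma 5, connect consecutive paths with one extra segment each, and visit the remaining points one at a time. This gives

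$$f(n)\le n/2+2\sqrt{2n}+6.\tag{6}$$

For the sharper bound, let n be large and remove longest chains only while more than √n points remain. By (5), each step decreases ρ by at least $1-O(n^{-1/4})$. The number t of removed chains therefore satisfies

$$t\le\sqrt{2n}+O(n^{1/4}).$$

Let these chains have 2M points in total, so that n − 2M ≤ √n. Apply Lemma 6 to each type that occurs. We obtain at most four paths with at most M segments in total. The set U of points that they miss satisfies

$$|U|\le n-2M+t=O(\sqrt n).$$

By (6), U has a covering path with at most $|U|/2+O(n^{1/4})$ segments. At most four more segments join all these paths into one. The total number of segments is at most

$$M+\frac{n-2M+t}{2}+O(n^{1/4})\ \le\ \frac n2+\sqrt{\frac n2}+O(n^{1/4}).$$

A path is a tree, so the bound also holds for trees. ∎

### The lower bounds in Theorem 2

For n ≥ 7, inequality (4) and Lemma 5 give a perfect subset of even size greater than $\sqrt{2n}-3/2$.

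For the bound on p(n), let n be large and let m be the largest integer with $n-8m>\binom{2m}{2}$. Then $m=\sqrt{n/2}-O(1)$. Five successive applications of Lemma 4 give five disjoint m-chains, two of which have the same type. By Lemma 6, some path with at most 2m segments covers 4m−1 of their points. These points form a perfect set, so

$$p(n)\ge4m-1=2\sqrt{2n}-O(1).\qquad∎$$

## 4. The extremal sets

**Lemma 7.** *Let $n_1,\dots,n_k$ be positive integers. There is a point set S with distinct x-coordinates, partitioned from left to right into consecutive clusters $X_1,\dots,X_k$ with $|X_i|=n_i$, that has the following properties.*

- **(A)** *Let a < b < c be points of S. If b and c lie in the same cluster and a lies in an earlier cluster, then s(a,b) > s(b,c). In every other case s(a,b) < s(b,c).*
- **(B)** *If a, b, c, d ∈ S satisfy a < b < d and c < d, then s(c,d) − s(a,b) and s(b,d) − s(a,b) are nonzero and have the same sign.*
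- **(C)** *No three lines spanned by pairwise disjoint pairs of points of S have a common point.*

By (A), S is in general position.

*Proof.* Insert the points from left to right, starting with an arbitrary point. At each stage, the *current cluster* is the cluster of the most recently inserted point. Call a pair a < b *entering* if b is in the current cluster and a is not. We maintain (A), (B) and the following invariant.

- **(I)** Every entering pair has larger slope than every non-entering pair.

To insert the next point d, define an open interval J from the pairs already present.

- If d starts a new cluster, J consists of the reals larger than all existing slopes.
- Otherwise, J consists of the reals that are larger than all slopes of non-entering pairs and smaller than all slopes of entering pairs.

An empty family of pairs imposes no restriction. By (I), J is nonempty, and it contains no existing slope.

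Choose σ ∈ J and put d = (ξ, σξ). For each existing point c, the slope s(c,d) tends to σ as ξ → ∞. Take ξ so large that d is to the right of all existing points and all new slopes s(c,d) lie in J. We check the conditions that involve d.

*Property (B).* The slopes s(c,d) and s(b,d) lie in the interval J, and s(a,b) does not.

*Property (A).* Let a < b < d. If d starts a new cluster, then s(a,b) < s(b,d). Otherwise, s(a,b) > s(b,d) when (a,b) is entering, and s(a,b) < s(b,d) when it is not. This is what (A) requires.

*Invariant (I).* If d starts a new cluster, the entering pairs are now exactly the new pairs, and their slopes exceed all old slopes.

Otherwise, the old pairs keep their status, and the choice of J gives all required comparisons between an old pair and a new pair. It remains to compare a new entering pair (w,d) with a new non-entering pair (c,d). Here c is in the current cluster and w is in an earlier one. So w < c < d, and (A) gives s(w,c) > s(c,d). Since s(w,d) lies strictly between these two slopes, s(w,d) > s(c,d).

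This completes the induction.

Properties (A) and (B) consist of finitely many strict inequalities, so they survive a small perturbation of the points. If three lines spanned by disjoint pairs are concurrent, then the determinant of their coefficient vectors vanishes. This determinant is a nonzero polynomial in the coordinates of the six points. A small generic perturbation therefore also gives (C). ∎

For the rest of this section, S is a set given by Lemma 7. For a < b in S, let R(a,b) be the closed ray consisting of the points of the line ab with x ≥ x(b).

**Lemma 8.** *If a < b and c < d are disjoint pairs of points of S, then R(a,b) and R(c,d) are disjoint.*

*Proof.* By symmetry, assume b < d. A common point would have abscissa x ≥ x(d). For such x,

$$\ell_{cd}(x)-\ell_{ab}(x)=\big(s(b,d)-s(a,b)\big)\big(x(d)-x(b)\big)+\big(s(c,d)-s(a,b)\big)\big(x-x(d)\big).$$

By (B), the first term is nonzero, and the second is zero or has the same sign. The sum is therefore nonzero. ∎

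The next lemma is our version of the splitting into two monotone chains in [6].

**Lemma 9.** *Let T be a straight-line tree, with crossings allowed. Suppose each edge is assigned two points of S that lie on it, and no point is assigned twice. Then the assigned points form a union of at most two cups. If T is an x-monotone path with at least one edge, they form a single cup.*

*Proof.* No edge is vertical, so we can direct every edge from left to right. If an edge is assigned the points a < b, then its head lies on R(a,b). By Lemma 8, every vertex has indegree at most one. By (C), every vertex has degree at most two. Hence T is a path, and it is the union of at most two directed paths starting at a common vertex. If T is x-monotone, it is a single directed path.

It remains to show that the points assigned to a directed path form a cup. Let two consecutive edges be assigned a < b and c < d, in this order, and let z be their common vertex. Then x(b) ≤ x(z) ≤ x(c) and b ≠ c, so a < b < c < d. Since z lies on both lines,

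$$s(b,c)\big(x(c)-x(b)\big)=s(a,b)\big(x(z)-x(b)\big)+s(c,d)\big(x(c)-x(z)\big).$$

Thus s(b,c) lies weakly between s(a,b) and s(c,d). By (A) it equals neither, so these three consecutive slopes strictly increase or strictly decrease.

Suppose they decrease. Property (A) for a, b, c says that b and c lie in the same cluster. Property (A) for b, c, d says that b lies in an earlier cluster than c. This is a contradiction. So the slopes increase at every junction, and the points form a cup. ∎

**Lemma 10.** *Suppose that a straight-line tree with e ≥ 1 edges covers Q ⊆ S, and put D = 2e − |Q|. Then D ≥ 0, and Q is the union of at most 2D+2 cups and at most D further points.*

*Proof.* Assign each point of Q to one edge that contains it. Since S is in general position, each edge receives at most two points. Let $e_j$ be the number of edges that receive exactly j points. Then $D=2e_0+e_1\ge0$.

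Delete the $e_0+e_1\le D$ edges that receive fewer than two points. They carry $e_1\le D$ points in total. At most D+1 components remain, and Lemma 9 applies to each of them. ∎

Finally, (A) has the following immediate consequence.

> **(∗)** A cup whose first point lies in $X_i$ contains at most one point from each later cluster.

Indeed, its first point together with two points of a later cluster would have decreasing slopes.

### Sharpness in Theorem 3 and the upper bounds in Theorem 2

Take $n_i=i$ for 1 ≤ i ≤ k, so that $|S|=\binom{k+1}{2}$. By (∗), a cup starting in $X_i$ has at most i + (k−i) = k points.

For Theorem 3, let k = 2m−1, so that $|S|=\binom{2m}{2}$. Suppose that an x-monotone path with at most m segments covers 2m points of S. Assign each of these points to one segment containing it. Every segment must then receive exactly two points. By Lemma 9 the points form a cup of size 2m > k, a contradiction. This completes the proof of Theorem 3.

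For Theorem 2, let $k=\lceil\sqrt{2n}\,\rceil$ and take any n points of S. Let Q be a nonempty perfect subset of them. In Lemma 10 we have D ≤ 1, so |Q| ≤ 4k+1. If |Q| is even, then D = 0 and |Q| ≤ 2k. This completes the proof of Theorem 2. ∎

### The lower bound in Theorem 1

Let k be the largest integer with $\binom{k+1}{2}\le n$, so that $k=\sqrt{2n}-O(1)$. Take $n_i=i$ for i < k, and choose $n_k\ge k$ so that |S| = n.

**Claim.** *If r < k, then any r cups in S leave at least (k−r)(k−r+1)/2 points of S uncovered.*

*Proof.* For 0 ≤ i ≤ k, let $r_i$ be the number of these cups whose first point lies in $X_1\cup\dots\cup X_i$. Put $d_i=i-r_i$. Then

$$d_0=0,\qquad d_k=k-r,\qquad d_i\le d_{i-1}+1.$$

For each j ∈ {1, …, k−r}, let i be the first index with $d_i\ge j$. Then $d_i=j$ and $d_{i-1}=j-1$, so no cup starts in $X_i$. By (∗), the cups cover at most $r_i$ points of $X_i$. At least $i-r_i=j$ points of this cluster are therefore uncovered. Different values of j give different clusters, and summing over j proves the claim. ∎

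Now let a tree with e edges cover S, and put D = 2e − n. By Lemma 10, some r ≤ 2D+2 cups cover all but at most D points of S. If r < k, the claim gives $k-r\le\sqrt{2D}$. If r ≥ k, this inequality holds trivially. Hence

$$k\le 2D+2+\sqrt{2D}.$$

If 2D ≤ k, it follows that $2D\ge k-\sqrt k-2$. If 2D > k, the same bound is immediate. Therefore

$$e=\frac n2+\frac D2\ \ge\ \frac n2+\frac{k-\sqrt k-2}{4}\ =\ \frac n2+\sqrt{\frac n8}-O(n^{1/4}).$$

This holds for every covering tree of S, and in particular for every covering path. Theorem 1 is proved. ∎
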